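\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\stwomat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Structure of VOA-valued modular forms]{A short proof of the structure theorems for VOA-valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the main results of Barake, Chuchman, Franc, Mason and Nasserden on modular forms with values in a quasi-vertex operator algebra $V$. These results say that the space $M(V)$ of such forms is the kernel of a lowering operator $\Lambda$ on $V$-valued quasi-modular forms, and that an explicit operator $P$ maps $M\otimes V$ isomorphically onto $M(V)$. We check directly that conjugation by $P$ removes $L(1)$ both from the action of the modular group and from $\Lambda$. Both theorems can then be read off one coordinate at a time. The argument does not need $V$ to be of CFT-type, and it also shows that $\Lambda$ is surjective in every weight.
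\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Changes of local coordinate act on a vertex operator algebra (VOA), and this action attaches to the VOA a vector bundle on every smooth curve \cite{FBZ}. Barake, Chuchman, Franc, Mason and Nasserden \cite{BCFMN} made the construction explicit on the modular curve of level one. There the coordinate changes are linear fractional, so it is enough that $V$ be a quasi-vertex operator algebra (QVOA). Sections of the bundle and of its twists form a graded space $M(V)$ of $V$-valued modular forms. Their automorphy factor contains the operator $L(1)$, which mixes the graded pieces of $V$. As a result, the coordinates of a $V$-valued modular form are in general only quasi-modular.

The main theorem of \cite{BCFMN} locates $M(V)$ inside the larger space $Q(V)$ of $V$-valued quasi-modular forms. Write $M$ and $Q$ for the algebras of scalar modular and quasi-modular forms, and $V^{(2)}$ for $V$ with its grading doubled. The remaining notation is explained in Sections \ref{ss:notation} and \ref{s:forms}.

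\begin{thm}\label{main1}
Let $V$ be a QVOA. Then $Q(V)=Q\otimes V^{(2)}$ as graded spaces, and $M(V)$ is the kernel of
\[
\Lambda:=\frac{12}{2\pi i}\frac{\partial}{\partial E_2}\otimes 1+1\otimes L(1).
\]
Moreover, $f\|_k\gamma=\exp(X\Lambda)f$ for all $f\in Q_k(V)$ and $\gamma\in\SL_2(\ZZ)$.
\end{thm}

This is Theorem 1.1 of \cite{BCFMN}, together with Theorems 5.5 and 7.1 of that paper, on which it rests. Their second main result describes the kernel.

\begin{thm}\label{main2}
Let $V$ be a QVOA. Then $P:=\exp\left(-\frac{2\pi i}{12}E_2\otimes L(1)\right)$ defines an isomorphism of graded $M$-modules
\[
P\colon M\otimes V^{(2)}\stackrel{\cong}{\longrightarrow}M(V).
\]
\end{thm}

The proof in \cite{BCFMN} has three stages. An induction on conformal degree identifies $Q(V)$. Next, both sides of the transformation formula are expanded as multiple sums and compared, which gives $M(V)=\ker\Lambda$. Finally, the equation $\Lambda f=0$ is solved by a recursion on powers of $E_2$, which gives Theorem \ref{main2}. This last stage is written out for $V$ of CFT-type \cite[Theorem 7.11]{BCFMN}. Zuevsky \cite{Zuevsky} follows the same method for Fuchsian groups with a cusp.

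We go in the opposite direction and begin with $P$. Let $|_k$ and $\partial$ be the operations obtained from $\|_k$ and $\Lambda$ by replacing $L(1)$ with $0$. They are the classical slash and lowering operators, applied to each coordinate separately. Our proof consists of the two identities
\[
(Pg)\|_k\gamma=P(g|_k\gamma),\qquad \Lambda P=P\partial.
\]
The first comes from the transformation law of $E_2$, and the second from the product rule. The first identity holds for an arbitrary function $g$, so it shows in one step that $P$ produces $V$-valued forms and that it produces all of them. This removes the induction on conformal degree, the comparison of sums and the recursion.

The statements above and the operator $P$ are due to \cite{BCFMN}. Using $E_2$ to diagonalize an automorphy factor is also a known idea. It is familiar from Jacobi forms, whose Taylor coefficients in $z$ become modular after the form is multiplied by the exponential of a suitable multiple of $E_2z^2$. The closest precedent we know is due to Knibbeler, Lombardo and Veselov \cite[Sections 2 and 3]{KLV}. They treat modular forms with values in symmetric powers of $\CC^2$, studied earlier in \cite{KS}, \cite{ChoieLee}, \cite{Zemel}, and obtain all of them from tuples of scalar forms by means of the matrix $\stwomat{1}{\tau}{0}{1}\stwomat{1}{0}{2\pi iE_2/12}{1}$. Our first identity is the counterpart of their construction for the cocycle attached to $V$. The contribution of this paper is to observe that this identity and the product rule suffice for both theorems.

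The paper is arranged as follows. Section \ref{s:forms} contains the definitions. Section \ref{s:operators} proves both theorems and deduces that $\Lambda$ is always surjective. The operator $\partial/\partial E_2$ makes sense because $Q$ is a polynomial ring in $E_2$ over $M$, and Appendix \ref{AppA} reproduces the standard proof of this classical fact. The only result that the proofs take from the literature is therefore the transformation law of $E_2$.

\subsection{Notation}\label{ss:notation}

\subsubsection{Vertex algebras}
Throughout, $V$ is a QVOA. We use only the following part of its structure.
\begin{itemize}
\item[---] $V=\bigoplus_{n\in\ZZ}V_n$, where $\dim V_n<\infty$ and $V_n=0$ for $n\ll0$.
\item[---] $L(0)$ acts on $V_n$ as multiplication by $n$, and $L(1)V_n\subseteq V_{n-1}$.
\item[---] $F_NV:=\bigoplus_{n\leq N}V_n$. This space is finite-dimensional and $L(1)$ acts nilpotently on it, so all exponentials of $L(1)$ below are finite sums.
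\item[---] $V^{(2)}$ is the space $V$ with $V_n$ placed in weight $2n$.
\end{itemize}

\subsubsection{Modular forms}
\begin{itemize}
\item[---] $\Gamma:=\SL_2(\ZZ)$, $\uhp$ is the upper half-plane, and $q:=e^{2\pi i\tau}$.
\item[---] For $\gamma=\stwomat abcd\in\Gamma$, put $j=j(\gamma,\tau):=c\tau+d$ and $X=X(\gamma):=c/j$.
\item[---] $\cO$ is the ring of holomorphic functions on $\uhp$ given by a power series in $q$. Elements of $\cO\otimes V$ are regarded as functions $\uhp\to V$. Each takes values in some $F_NV$.
\item[---] $E_2:=1-24\sum_{n\geq1}\sigma_1(n)q^n$ and $\phi:=\frac{2\pi i}{12}E_2\in\cO$. The transformation law of $E_2$ \cite[Section 2.3]{Zagier} reads
\begin{equation}\label{eq:phi}
\phi(\gamma\tau)=j^2\phi(\tau)+cj\qquad(\gamma\in\Gamma).
\end{equation}
\end{itemize}

\section{QVOA-valued modular and quasi-modular forms}\label{s:forms}

\subsection{Definitions}
The cocycle of \cite{BCFMN} is $K(\gamma,\tau)=e^{-cjL(1)}j^{-2L(0)}$. For a function $f\colon\uhp\to F_NV$, an integer $k$ and $\gamma\in\Gamma$, set
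\[
f\|_k\gamma(\tau):=j^{-k}K(\gamma,\tau)^{-1}f(\gamma\tau)=j^{2L(0)-k}e^{cjL(1)}f(\gamma\tau).
\]

\begin{dfn}\label{d:forms}
A function $f\in\cO\otimes V$ is a \emph{$V$-valued quasi-modular form} of weight $k$ and depth at most $s$ if there are $f_0,\ldots,f_s\in\cO\otimes V$ such that
\[
f\|_k\gamma=\sum_{n=0}^sX^nf_n\qquad(\gamma\in\Gamma).
\]
Taking $\gamma=1$ shows that $f_0=f$. If one can take $s=0$, then $f$ is a \emph{$V$-valued modular form}. The two spaces of forms are denoted $Q_k(V)$ and $M_k(V)$, and their direct sums over $k\in\ZZ$ are $Q(V)$ and $M(V)$.
\end{dfn}

As in the scalar theory, all of the $f_n$ are required to be holomorphic at the cusp. Remark \ref{r:cusp} treats the variant in which this is required of $f$ alone.

\subsection{The scalar case}
If $V=V_0=\CC$, then $\|_k$ is the classical operator $g|_k\gamma(\tau)=j^{-k}g(\gamma\tau)$, and Definition \ref{d:forms} gives the algebras $Q$ and $M$. By Proposition \ref{p:scalar}, $Q$ is the polynomial ring $M[\phi]$, and the derivation
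\[
\partial:=\frac{\partial}{\partial\phi}=\frac{12}{2\pi i}\frac{\partial}{\partial E_2}
\]
satisfies
\begin{equation}\label{eq:scalar}
\ker\partial=M,\qquad g|_k\gamma=\exp(X\partial)g\quad(g\in Q_k).
\end{equation}
Here $\exp(X\partial)g$ means $\sum_nX^n\partial^ng/n!$, and $\exp(X\Lambda)f$ is understood in the same way. We also write $\partial$ for $\partial\otimes1$, so that $\Lambda=\partial+L(1)$.

\subsection{The diagonal action}\label{ss:diagonal}
Extend the classical slash operator to functions $g\colon\uhp\to F_NV$ by
\[
g|_k\gamma(\tau):=j^{2L(0)-k}g(\gamma\tau).
\]
In a homogeneous basis of $V$, this acts on the coordinate of a basis vector from $V_n$ as the classical slash operator of weight $k-2n$. Hence, if $\|_k$ is replaced by $|_k$ in Definition \ref{d:forms}, the two spaces that result are
\[
(Q\otimes V^{(2)})_k=\bigoplus_nQ_{k-2n}\otimes V_n,\qquad
(M\otimes V^{(2)})_k=\bigoplus_nM_{k-2n}\otimes V_n.
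\]

\section{The operators \texorpdfstring{$P$ and $\Lambda$}{P and Lambda}}\label{s:operators}

\subsection{The operator \texorpdfstring{$P$}{P} as an intertwiner}
For any function $g\colon\uhp\to F_NV$, put
\[
(Pg)(\tau):=e^{-\phi(\tau)L(1)}g(\tau).
\]
The operator $P$ commutes with multiplication by scalar functions. It has inverse $e^{\phi L(1)}$, and since $\phi\in\cO$ it restricts to a bijection of $\cO\otimes V$.

\begin{prop}\label{p:intertwine}
For every function $g\colon\uhp\to F_NV$, every $k\in\ZZ$ and every $\gamma\in\Gamma$,
\[
(Pg)\|_k\gamma=P(g|_k\gamma).
\]
\end{prop}

\begin{proof}
Since $L(1)$ lowers degrees by one, $j^{2L(0)}\,j^2L(1)=L(1)\,j^{2L(0)}$. Using first \eqref{eq:phi} and then this relation, we get
\begin{align*}
(Pg)\|_k\gamma(\tau)&=j^{2L(0)-k}\,e^{(cj-\phi(\gamma\tau))L(1)}\,g(\gamma\tau)\\
&=j^{2L(0)-k}\,e^{-\phi(\tau)j^2L(1)}\,g(\gamma\tau)\\
&=e^{-\phi(\tau)L(1)}\,j^{2L(0)-k}\,g(\gamma\tau).\qedhere
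\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{p:intertwine}, for $g,g_0,\ldots,g_s\in\cO\otimes V$ we have
\[
g|_k\gamma=\sum_{n=0}^sX^ng_n\quad\Longleftrightarrow\quad(Pg)\|_k\gamma=\sum_{n=0}^sX^nPg_n.
\]
As $P$ is a bijection of $\cO\otimes V$, Section \ref{ss:diagonal} now gives
\begin{equation}\label{eq:images}
M_k(V)=P\bigl((M\otimes V^{(2)})_k\bigr),\qquad Q_k(V)=P\bigl((Q\otimes V^{(2)})_k\bigr),
\end{equation}
by taking $s=0$ and $s$ arbitrary, respectively. Since $P$ is injective and $M$-linear, the first equality proves the theorem.
\end{proof}

\subsection{The kernel of the lowering operator}

\begin{proof}[Proof of Theorem \ref{main1}]
On $Q\otimes V^{(2)}$, multiplication by $\phi$ raises weights by $2$ and $L(1)$ lowers them by $2$. Thus $P$ and $P^{-1}$ preserve $(Q\otimes V^{(2)})_k$, and \eqref{eq:images} gives $Q_k(V)=(Q\otimes V^{(2)})_k$.

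Let $g\in Q\otimes V^{(2)}$. Since $\partial\phi=1$ and $\partial$ commutes with $L(1)$, the product rule gives $\partial(Pg)=P(\partial g)-L(1)Pg$. In other words,
\begin{equation}\label{eq:conjugate}
\Lambda P=P\partial.
\end{equation}
By \eqref{eq:scalar} and \eqref{eq:images} it follows that
\[
\ker\Lambda=P(\ker\partial)=P(M\otimes V^{(2)})=M(V).
\]

Finally, write $f\in Q_k(V)$ as $f=Pg$ with $g\in(Q\otimes V^{(2)})_k$. Apply Proposition \ref{p:intertwine}, then \eqref{eq:scalar} in each coordinate, and then \eqref{eq:conjugate}:
\[
f\|_k\gamma=P(g|_k\gamma)=P\exp(X\partial)g=\exp(X\Lambda)f.\qedhere
\]
\end{proof}

\subsection{Surjectivity and an example}
The next statement is proved in \cite[Theorem 7.7 and Corollary 7.8]{BCFMN} when $V$ is a VOA, with the case $k=0$ excluded unless $V$ is of CFT-type. That proof uses a surjectivity theorem for $L(1)$. With \eqref{eq:conjugate} one needs neither that theorem nor the restrictions.

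\begin{cor}
For every QVOA $V$ and every $k\in\ZZ$, the map $\Lambda\colon Q_{k+2}(V)\to Q_k(V)$ is surjective.
\end{cor}

\begin{proof}
The operator $\partial$ on $M[\phi]\otimes V^{(2)}$ is surjective and lowers weights by $2$. Since $P$ is a graded automorphism of this space, the same is true of $\Lambda=P\partial P^{-1}$.
\end{proof}

\begin{ex}
In the rank one Heisenberg VOA $S$ we have $L(1)h(-n)\bone=nh(1-n)\bone$ for $n\geq1$, and $h(0)\bone=0$. Theorem \ref{main2} therefore gives
\[
P(h(-n)\bone)=\sum_{r=0}^{n-1}\binom nr(-\phi)^r\,h(r-n)\bone\ \in\ M_{2n}(S).
\]
For $n=2$ and $n=3$ these agree, up to scalars, with forms listed in \cite[Table 2]{BCFMN}.
\end{ex}

\appendix
\section{Scalar quasi-modular forms as polynomials in \texorpdfstring{$E_2$}{E2}}\label{AppA}

The following result goes back to Kaneko and Zagier \cite{KZ}. The proof is the standard one, cf.\ \cite{Royer} and \cite[Section 5.3]{Zagier}. The result is also assumed as background in \cite{BCFMN}.

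\begin{prop}\label{p:scalar}
For every $k\in\ZZ$ we have $Q_k=\bigoplus_{n\geq0}\phi^nM_{k-2n}$. Moreover, \eqref{eq:scalar} holds.
\end{prop}

\begin{proof}
For fixed $\tau$, the quantity $X(\gamma)$ takes the infinitely many values $1/(\tau+d)$ with $d\in\ZZ$. So the coefficients $g_n$ in an expansion $g|_k\gamma=\sum_nX^ng_n$ are determined by $g$.

Let $g=\sum_{n=0}^s\phi^nh_n$ with $h_n\in M_{k-2n}$. Equation \eqref{eq:phi} says that $\phi|_2\gamma=\phi+X$, so
\begin{equation}\label{eq:shift}
g|_k\gamma=\sum_{n=0}^s(\phi+X)^nh_n.
\end{equation}
Thus $g\in Q_k$ and $g_s=h_s$. In particular $g=0$ forces $h_s=0$, so the sum in the statement is direct.

Conversely, let $g\in Q_k$ have depth at most $s$, and let $\alpha,\beta\in\Gamma$. The logarithmic derivative of $j(\alpha\beta,\tau)=j(\alpha,\beta\tau)j(\beta,\tau)$ gives $X(\alpha\beta)=Y+X(\beta)$, where $Y:=X(\alpha)|_2\beta$. Hence the equality $(g|_k\alpha)|_k\beta=g|_k(\alpha\beta)$ becomes
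\[
\sum_{n=0}^sY^n\,(g_n|_{k-2n}\beta)=\sum_{n=0}^s\bigl(Y+X(\beta)\bigr)^ng_n.
\]
For fixed $\beta$ and $\tau$, the quantity $Y$ takes infinitely many values as $\alpha$ varies. Comparing coefficients of $Y^s$ shows that $g_s\in M_{k-2s}$. By \eqref{eq:shift}, the form $g-\phi^sg_s$ has depth at most $s-1$, or is zero if $s=0$. Induction on $s$ proves the decomposition.

So $Q$ is a polynomial ring in $\phi$ over $M$, and $\ker\partial=M$. By Taylor's formula, the right side of \eqref{eq:shift} is $\exp(X\partial)g$.
\end{proof}

\begin{rmk}\label{r:cusp}
As printed, \cite[Definition 5.3]{BCFMN} imposes the cusp condition on $f$ and asks only that the other $f_n$ be holomorphic on $\uhp$. The equality $Q=\CC[E_2,E_4,E_6]$, used throughout that paper, requires the convention of Definition \ref{d:forms}. For example, if $\Delta$ is the discriminant form, then $E_4^3(E_2E_4-E_6)/\Delta$ lies in $\cO$ and transforms with weight $6$ and depth $1$, but its coefficient of $X$ is $\frac{12}{2\pi i}E_4^4/\Delta$, which has a pole at the cusp.

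Our argument covers the literal reading too. The proof above writes each scalar form in the enlarged space uniquely as a polynomial in $\phi$ whose coefficients are holomorphic on $\uhp$ and modular, with no condition at the cusp. Thus $\partial$ and $\Lambda$ are still defined, although their values need not be holomorphic at the cusp. A form killed by $\partial$ is invariant and lies in $\cO$, so \eqref{eq:scalar} still holds. Since $P$ and $P^{-1}$ preserve holomorphy on $\uhp$, the proofs of Theorems \ref{main1} and \ref{main2} go through with $g_1,\ldots,g_s$ only assumed holomorphic on $\uhp$.
\end{rmk}

\end{document}
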